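# Exact transfer exponents and a speed limit in locally symmetric disordered chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The enhancement of wave transfer by local reflection symmetries in disordered chains is determined exactly on the exponential scale. For every fixed pattern of repeated and mirrored random blocks, and at every disorder strength, we prove that the transfer efficiency up to time $e^{\gamma_*\theta N}$ is $e^{-\gamma_*\kappa N+o(N)}$. Here $N$ is the chain length, $\gamma_*$ is the minimal Lyapunov exponent, and $\kappa$ is a piecewise linear function of $\theta$ that does not depend on the disorder distribution. Closed forms show that the enhancements of adjacent domains do not accumulate, whereas those of overlapping domains add. For reflections centred on bonds we prove a sharp speed limit: end-to-end transfer without exponential loss needs time $e^{\gamma_*N}$, however many symmetries are imposed. Reflections centred on sites evade the limit and reduce this time to $e^{2\gamma_*N/m}$ with $m$ mirrored blocks.

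## 1. Introduction

Uncorrelated disorder localizes all states of a one-dimensional lattice, so an excitation reaches a distant site only with exponentially small amplitude [1]. Spatial correlations can weaken this suppression [2], and reflection symmetry is a correlation of very long range. Diez et al. showed that it produces parity doublets and tunnelling over macroscopic distances [3]. Global symmetry also enhances transfer in random networks [4] and transmission through random media with a central barrier [5].

Morfonios, Röntgen, Diakonos and Schmelcher introduced locally reflection-symmetric disordered (LRD) chains, in which the symmetry holds only within subdomains [6]. They simulated transfer in chains of 144 sites with up to three domains. They found that local symmetry enhances transfer, that overlap between domains enhances it further, and that combined global and local symmetry outperforms global symmetry alone. Later work studied chains generated by successive reflections [7] and explained domain localization by weak-coupling expansions and numerics [8].

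On the rigorous side, dynamical localization at any rate below the minimal Lyapunov exponent is known for uncorrelated chains [9]. Resonant tunnelling has been proved in a model with correlated point spectrum [10]. Exact exponential asymptotics in the presence of reflective resonances are known for the almost Mathieu operator [11]. The competition between tunnelling and a remote asymmetry, which underlies our two-well case, is familiar from semiclassical double wells [12]. To our knowledge, no law has been derived for the size of the enhancement in LRD chains, for its dependence on time, or for the best arrangement of domains.

We derive such laws here. We reduce the long random chain to a small "skeleton" chain whose level splittings give the transfer exponent. We then evaluate the exponent for the transfer geometries of Ref. [6] and their extensions to any number of domains, and we optimize over patterns.

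Section 2 defines the patterns and states the general result. Section 3 treats adjacent domains (Sec. 3.1), overlapping domains (Sec. 3.2) and optimal patterns (Sec. 3.3). Section 4 concludes. Appendix A proves the general result, Appendix B computes the splittings, and Appendix C proves the speed limit and treats the repeatedly reflected chains.

## 2. Transfer exponent of LRD chains

Consider $N$ sites with unit hopping,

$$H=\sum_n v_n|n\rangle\langle n|+\sum_{|n-n'|=1}|n\rangle\langle n'| ,$$

and the transfer efficiency of Ref. [6],

$$p_n(t_c)=\sup_{0\le t\le t_c}|\langle n|e^{-iHt}|1\rangle| .$$

The potentials have a bounded density $\rho$ whose support is $[-w,w]$, with any $w>0$. All eigenvalues lie in $\Sigma=[-w-2,w+2]$. Let $\gamma(E)$ be the Lyapunov exponent of the uncorrelated chain, and let $\gamma_*=\min_\Sigma\gamma>0$.

### 2.1 Symmetry patterns

A *long letter* $A$ is a block of $\ell_AN+o(N)$ independent potentials, with $\ell_A>0$. Its mirror image is $\bar A$. A *point letter*, such as $\bullet$, is a single random site. Different letters are independent.

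A *pattern* is a fixed finite word in these symbols, of total length 1 in units of $N$. Thus $A\bar A$ is a domain centred on a bond, and $A\bullet\bar A$ is a domain centred on a site. The *multiplicity* $m$ is the largest number of copies of a long letter, counting both orientations.

The output site $n=yN+o(N)$, with $0<y\le1$, is taken to be the last site of a letter. Any $y$ can be reached by cutting one letter in two wherever it occurs.

### 2.2 The skeleton chain

Choose a long letter $A$ and a position $s\in[0,\ell_A]$ in it, at which a state is to localize. Replace the letters as follows.

- Each point letter becomes one site with diagonal entry $u_\bullet$.
- Each long letter $B\ne A$ becomes two sites with entries $u_B,u_B'$, joined by a hopping $h_B$.
- The letter $A$ becomes three sites with entries $u_A,\zeta,u_A'$, joined by hoppings $h_A,h_A'$. The middle site is called a *well*.

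Mirrored letters are read backwards, and consecutive letters are joined by hopping 1. Let $S(\zeta)$ be the resulting symmetric tridiagonal matrix, with minus the hoppings off the diagonal. Write $\mathbf x$ for the collection of all $u$'s and $h$'s.

Eliminating all sites except the $k\le m$ wells turns $S(\zeta)$ into $\zeta-J$. Here $J=J(\mathbf x)$ is a $k\times k$ Jacobi matrix, with *levels* $\zeta_1<\dots<\zeta_k$. Cramer's rule gives

$$R(\zeta):=[S(\zeta)^{-1}]_{1n}=\Pi\,\frac{Q_>}{Q}\,\frac{\det(\zeta-J_>)}{\det(\zeta-J)} .\tag{1}$$

In this formula $\Pi$ is the product of the hoppings between sites 1 and $n$, and $Q$ is the determinant of $S$ with the wells deleted. The subscript $>$ refers to the skeleton strictly to the right of $n$.

For $\eta>0$ put $\Phi_j=\eta|R(\zeta_j+i\eta)|$. Every symmetric polynomial in the $\Phi_j^2$ is a symmetric rational function of the levels, and hence a rational function of $(\mathbf x,\eta)$.

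Give each $u$ weight 0, and give $h_B,h_A,h_A',\eta$ the weights $\ell_B,s,\ell_A-s,\theta$. The *valuation* of a polynomial is the least weight of its monomials. For a quotient it is the difference of the two valuations. Define

$$F_{A,s}(\theta)=\tfrac12\operatorname{val}\sum_j\Phi_j^2,\qquad \kappa(y,\theta)=\min_{A,s}F_{A,s}(\theta).\tag{2}$$

The function $F$ is continuous and piecewise linear in $(s,\theta)$. So $\kappa$ is continuous and piecewise linear in $\theta$, and a finite algebraic calculation determines it. By continuity, finitely many values of $s$ may be ignored.

To evaluate $F$, let $0<s<\ell_A$ and $\theta>0$. Replace each variable by a generic real constant times $\lambda^{\text{weight}}$. Then $\operatorname{val}X=\lim_{\lambda\to0}\ln|X|/\ln\lambda$. This limit also exists for the levels and their differences, since they are algebraic in finitely many powers of $\lambda$.

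We have $\operatorname{val}\Pi=y$. The determinants $Q$ and $Q_>$ have valuation zero, because at $\lambda=0$ they are nonzero polynomials in the $u$'s. With $f(r)=\min(\theta,r)$, Eq. (1) gives

$$y-F_{A,s}(\theta)=\max_j\Big[\sum_{i\ne j}f\big(\operatorname{val}(\zeta_j-\zeta_i)\big)-\sum_{\xi\in\operatorname{spec}J_>}f\big(\operatorname{val}(\zeta_j-\xi)\big)\Big].\tag{3}$$

We call the bracket the *gain* of level $j$. For $y=1$ the second sum is empty.

### 2.3 The exact exponent

**Theorem 1.** *For every pattern, $\kappa(y,\theta)$ lies in $[0,y]$, is nonincreasing in $\theta$, and is constant for large $\theta$. Let $0<\theta\le\infty$ and $\delta>0$. There is $c>0$ such that, for all large $N$,*

$$\mathbb P\Big(\Big|\frac1N\ln p_n\big(e^{\gamma_*\theta N}\big)+\gamma_*\kappa(y,\theta)\Big|>\delta\Big)\le e^{-cN}.\tag{4}$$

The disorder therefore enters through the single number $\gamma_*$. Without symmetry there is one well, and Eq. (3) gives $\kappa=y$. The typical enhancement over the uncorrelated chain is thus

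$$e^{\gamma_*Ng+o(N)},\qquad g(y,\theta)=y-\kappa(y,\theta).$$

## 3. Transfer enhancement by adjacent and overlapping symmetry

### 3.1 Adjacent domains

**Theorem 2.** *Let the pattern be $A_1\bar A_1\cdots A_D\bar A_D$, with $D\ge2$ domains of lengths $\ell_d$ and centres $c_d$. Then*

$$g(y,\theta)=\max_d\,\min\{\theta,\ 2(y-c_d)_+,\ \ell_d/2\}.\tag{5}$$

*For global symmetry, $D=1$, one has $g=\min\{\theta,2(y-\tfrac12)_+\}$.*

The enhancement begins at a domain centre, as observed in Ref. [6], and saturates three quarters of the way through the domain. The reason is that wells at $c_d\pm z$ have a coupling of valuation $2z$ and a detuning of valuation $\ell_d-2z$. They hybridize only for $z<\ell_d/4$. In the skeleton, this is the boundary between the even-odd and left-right pairs of Ref. [6].

Equation (5) contains a maximum over domains, so adjacent domains do not cooperate. For $D$ equal domains, $g(1,\infty)=1/(2D)$.

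### 3.2 Overlap-induced enhancement

Let consecutive domains overlap over a length $\omega$, with $\ell_d>2\omega$. The pattern is

$$U\,X_1\bar X_1\,\bar U\,X_2\bar X_2\,U\,X_3\bar X_3\,\bar U\cdots,\qquad \ell_U=\omega ,$$

with $D+1$ copies of $U$. Domain $d$ consists of $X_d\bar X_d$ and its two neighbours.

**Theorem 3.** *For $D\ge2$ such domains,*

$$g(1,\theta)=\max\Big\{D\min(\theta,\omega),\ \max_d\min(\theta,\ \ell_d/2,\ \ell_d-2\omega)\Big\}.\tag{6}$$

Each domain now contributes to the first term. Reference [6] extends domains by $L$ sites in a two-domain and a three-domain geometry. For $l=L/N<1/6$, Eq. (6) gives

$$g(1,\infty)=\max\{4l,\ \tfrac14+\tfrac l2\}\quad(D=2),\qquad g(1,\infty)=\max\{3l,\ \tfrac16+l\}\quad(D=3).$$

The cooperative term takes over at $L=N/14$ and $L=N/12$, respectively. At $L=N/6$, where Ref. [6] found its largest enhancement, the patterns change.

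**Theorem 4.** *For letters of equal length,*

$$A\bar AA:\qquad g(1,\theta)=2\min(\theta,\tfrac13),$$

$$A\bar AB\bar BA\bar A:\qquad g(1,\theta)=\min\{3\theta,\ \theta+\tfrac13,\ \tfrac{2+\theta}3,\ 1\}.$$

Global symmetry alone gives $g(1,\theta)=\min(\theta,1)$. The second pattern combines global and local symmetry, and is exponentially better for every $0<\theta<1$. The first has no global symmetry, yet is better for $\theta<2/3$.

### 3.3 Optimal patterns and a speed limit

**Theorem 5.** *Every pattern without point letters and with multiplicity $m\ge2$ satisfies*

$$\kappa(1,\theta)\ge\max\Big\{1-(m-1)\theta,\ \frac{1-\theta}{m-1},\ 0\Big\}.\tag{7}$$

*For even $m$, the chain $A\bar AA\bar A\cdots A\bar A$ with $m$ blocks attains equality for all $\theta$.*

One pattern is thus optimal at all times among bond-centred patterns of its multiplicity. Moreover $\kappa>0$ whenever $\theta<1$. No fixed arrangement of bond-centred reflections achieves transfer $e^{-o(N)}$ on a shorter exponential time scale than a single global reflection does.

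Inserting one site at each reflection centre changes this conclusion.

**Theorem 6.** *For even $m$, the chain $A\bullet\bar A\bullet A\bullet\cdots\bullet\bar A$ with $m$ long blocks has*

$$\kappa(1,\theta)=\max\{1-(m-1)\theta,\ 2/m-\theta,\ 0\}.\tag{8}$$

Exponential loss now disappears at time $e^{2\gamma_*N/m}$. A state that is odd about a central site vanishes there, just as it does beyond an open end. The state at the input is therefore resonant with relay states inside the chain. This is the mechanism that places Dirichlet eigenvalues at band edges for symmetric periodic potentials [13].

## 4. Conclusions

The transfer efficiency of an LRD chain has a deterministic exponent, fixed by the symmetry pattern and the minimal Lyapunov exponent. This proves, on the exponential scale, the three enhancement effects reported in Ref. [6], and gives their size. It also shows that adjacent domains do not cooperate, identifies the optimal bond-centred pattern for each even multiplicity, and reveals an exponential difference between bond-centred and site-centred reflections.

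The results are asymptotic in $N$ for a fixed pattern. They do not determine subexponential factors, so $\kappa=0$ means $p_N=e^{-o(N)}$ and does not assert unit fidelity. We claim no quantitative agreement at the chain length simulated in Ref. [6]. Patterns whose number of domains grows with $N$ remain open.

## Appendix A. Reduction to the skeleton: proof of Theorem 1

For an interval $I$, let $H_I$ be the restriction of $H$ and $\chi_I(E)=\det(E-H_I)$. Write $G(z)=[(z-H)^{-1}]_{1n}=\chi_{[n+1,N]}(z)/\chi_{[1,N]}(z)$. The use of the resolvent at distance $1/t_c$ from the real axis is standard [14]. We need two further published facts.

**Large deviations** [15]. The function $\gamma$ is continuous and positive. For independent potentials and each $\epsilon>0$ there is $c>0$ such that, for large $|I|$ and uniformly in $E\in\Sigma$,

$$\mathbb P\big(\big|\ln|\chi_I(E)|-\gamma(E)|I|\big|>\epsilon|I|\big)\le e^{-c|I|}.$$

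**Remez inequality** [16]. Let $q$ be a real polynomial of degree at most $d$ in $r$ variables, with largest coefficient of modulus 1. For $X\ge1$, the set $\{|q|\le\delta\}\cap[-X,X]^r$ has volume at most $C_{d,r}X^r\delta^{1/d}$.

Let $K$ be the number of symbols in the pattern. Until Sec. A.5, $\theta$ is finite and $\eta=e^{-\gamma_*\theta N+o(N)}$ is deterministic. Fix a small $\epsilon<\gamma_*\theta/2$.

We write $X\lesssim Y$ for $X\le e^{C\epsilon N}Y$, with $C$ depending only on the pattern and $\rho$. We write $X\approx Y$ if also $Y\lesssim X$. An event is *overwhelming* if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

### A.1 Two elementary lemmas

**Lemma 1.** *Let $R$ be a quotient of two polynomials with at most $M$ roots in total, all real. Let $\zeta_j$ be the roots of the denominator, and let $\Gamma$ bound the union of the discs $|z-\zeta_j|\le\eta$. If at most $K'$ roots lie within $2M\eta$ of each $\zeta_j$, then*

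$$\max_\Gamma|R|\le e^23^{K'}\max_j|R(\zeta_j+i\eta)| .$$

*Proof.* Let $z\in\Gamma$ lie on the circle about $\zeta_j$. Move $\zeta_j+i\eta$ to $z$, a distance of at most $2\eta$. Each root increases $|R|$ by at most a factor 3. A root farther than $2M\eta$ from $\zeta_j$ contributes at most $1+2/M$. ∎

**Lemma 2.** *Let $X_1,\dots,X_k$ be positive continuous functions on an interval. If each elementary symmetric function $e_r(X)$ varies by at most a factor 2, then each $X_i$ varies by at most a factor depending only on $k$.*

*Proof.* The product of the $r$ largest $X_i$ is within a factor $\binom kr$ of $e_r$. So the $r$-th largest is comparable to $e_r/e_{r-1}$. Each $\ln X_i$ therefore stays in a union of $k$ intervals of bounded length, and it is continuous. ∎

### A.2 When is the chain a generic skeleton?

A *class* $\mathcal C$ is the set of copies of one random potential $v_{\mathcal C}$. Call it *admissible* if it lies in a long letter $A$, at least two sites from both ends. Let $s$ be its scaled position in $A$.

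Keep the sites of $\mathcal C$, the end sites of all long letters, and the point letters. Call the remaining intervals *pieces*. Eliminating the pieces from $E-H$ by a Schur complement gives exactly $S(\zeta(E))$, with

$$h_I=1/\chi_I(E),\qquad u=E-v-b,\qquad \zeta(E)=E-v_{\mathcal C}-b_1-b_2 .$$

Each $b$ is an end-site diagonal entry of $(E-H_I)^{-1}$ for an adjoining piece, and $b=0$ for a point letter. Note that $\zeta'(E)\ge1$, and that $\mathbf x(E)$ does not depend on $v_{\mathcal C}$.

Let $\mathcal L$ be the finite list of numerators and denominators of the elementary symmetric functions of the $\Phi_j^2$. Call $E$ *good for $\mathcal C$* if the following conditions hold, with suitable constants $C_1,C_2$.

(i) $\operatorname{dist}(E,\operatorname{spec}H_I)\ge e^{-\epsilon N}$ for every interval $I$ that avoids $\mathcal C$.

(ii) Every $|u|\ge e^{-\epsilon N}$, and $|\ln|\chi_I(E)|-\gamma(E)|I||\le C_1\epsilon N$ for every piece.

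(iii) For each $q\in\mathcal L$, $|q(\mathbf x(E),\eta)|$ is at least $e^{-C_2\epsilon N}$ times the largest modulus of its monomials.

Goodness does not depend on $v_{\mathcal C}$. At a good energy, definition (2) gives

$$\max_j\Phi_j(\mathbf x(E),\eta)\approx\exp\big[-N\gamma(E)F_{A,s}\big(\gamma_*\theta/\gamma(E)\big)\big].\tag{9}$$

**Lemma 3.** *The following event is overwhelming. Whenever $(E,\phi)$ is a normalized eigenpair of some $H_I$, and $\phi$ has weight $\|\phi\|_{\mathcal C}^2\ge N^{-2}$ on an admissible class $\mathcal C$, the energy $E$ is good for $\mathcal C$.*

*Proof.* We use spectral averaging [17]. For $\varphi\ge0$ independent of $v_{\mathcal C}$, the eigenpairs of $H_I$ satisfy

$$\int dv_{\mathcal C}\,\rho(v_{\mathcal C})\sum_\nu\|\phi_\nu\|_{\mathcal C}^2\,\varphi(E_\nu)\le K\|\rho\|_\infty\int_\Sigma\varphi(E)\,dE .\tag{10}$$

Indeed, $\partial E_\nu/\partial v_{\mathcal C}=\|\phi_\nu\|_{\mathcal C}^2$. Also $\chi_I(E)$ has degree at most $K$ in $v_{\mathcal C}$, so all but finitely many $E$ are attained at most $K$ times. A change of variables gives (10).

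We next show that a fixed $E$ is good with overwhelming probability, uniformly in $E$ and $\mathcal C$.

Summing (10) over all classes bounds the probability that (i) fails by $CN^3e^{-\epsilon N}$.

For (ii), each $u$ has a bounded conditional density. Pieces with $|I|\ge\epsilon N$ obey the large deviation bound. Shorter pieces satisfy $e^{-\epsilon N}\le|\chi_I|\le C^{|I|}$ by (i), since $1/\chi_I$ is a resolvent entry.

For (iii), freeze the potentials in each piece except on its first site. Then $\chi_I=r_I\chi_{I'}$, where $I'$ is $I$ without its first site and $r_I=E-v-(\text{a frozen number})$. The map from the unfrozen potentials to the variables $(r,u)$ is triangular with Jacobian of modulus 1. These variables therefore have a bounded joint conditional density. Under (i) and (ii), they satisfy $|r|,|u|\approx1$ and lie in a box with $X=2e^{\epsilon N}$.

Multiplying $q$ by a fixed power of $\prod r_I$ makes it a polynomial in $(r,u)$ with frozen coefficients. Its largest coefficient is $\approx$ the largest monomial of $q$. Here we use that a fixed nonzero polynomial in $\eta$ is comparable to its lowest term as $\eta\to0$. For large $C_2$, the Remez inequality makes failure of (iii) exponentially unlikely.

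Finally, apply (10) with $\varphi$ the indicator of the bad energies, and average over the other potentials. The weight threshold and the sums over $I$ and $\mathcal C$ cost only a power of $N$. ∎

**Lemma 4.** *If a real $E$ satisfies (i), even with half the stated distance, then*

$$|G(E+i\eta)|\approx|R(\zeta(E)+i\eta;\mathbf x(E))| .$$

*Proof.* Let $H'$ be $H$ with $\mathcal C$ deleted, and let $Z(z)$ be the Schur complement of $z-H$ on $\mathcal C$. Then $\chi_{[1,N]}(z)=\det(z-H')\det Z(z)$ and $Z(E)=\zeta(E)-J(\mathbf x(E))$.

By (i), replacing $E$ by $E+i\eta$ changes $|\det(z-H')|$ by a factor $1+o(1)$. The resolvent identity gives

$$\|Z(E+i\eta)-Z(E)-i\eta\|\le C\eta e^{2\epsilon N}.$$

Both $Z(E+i\eta)$ and $Z(E)+i\eta$ have inverses of norm at most $1/\eta$. For the first, the inverse is a compression of the resolvent. For the second, $Z(E)$ is real symmetric. The moduli of their determinants therefore agree within a factor $(1+Ce^{2\epsilon N})^K$.

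The same argument applies to $\chi_{[n+1,N]}$. Lastly, $\det(E-H')=Q\prod_I\chi_I(E)$, where the product runs over all pieces in the chain, and likewise to the right of $n$. The quotient reproduces Eq. (1). ∎

### A.3 Why can transfer not be larger?

Take $\eta=1/t_c$ and work on the event of Lemma 3. Each normalized eigenvector of $H$ has a site of weight at least $1/N$. Two consecutive admissible sites lie within a bounded distance of it. By the eigenvalue recursion, one of them has weight at least $N^{-2}$. So every eigenvalue $E_\nu$ is good for some class.

By (i) and interlacing, each of $H$ and $H_{[n+1,N]}$ has at most $K$ eigenvalues closer than $e^{-\epsilon N}$ to $E_\nu$. Lemma 1 therefore applies to $G$. The contour $\Gamma$ has length at most $2\pi N\eta$, and $|e^{-izt}|\le e$ on it for $t\le t_c$. Hence

$$p_n(t_c)\le\sup_{t\le t_c}\Big|\frac1{2\pi i}\oint_\Gamma e^{-izt}G(z)\,dz\Big|\le CN\max_\nu\eta|G(E_\nu+i\eta)| .$$

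Since $E_\nu$ is not an eigenvalue of $H'$, we have $\det Z(E_\nu)=0$. Thus $\zeta(E_\nu)$ is a level of $J(\mathbf x(E_\nu))$. Lemma 4 and Eq. (9) give

$$p_n(t_c)\lesssim\max_{E\in\Sigma}\exp\big[-N\gamma(E)\,\kappa\big(y,\gamma_*\theta/\gamma(E)\big)\big].\tag{11}$$

### A.4 Why is the exponent attained?

Take $\eta=N^2/t_c$. The Laplace representation of the resolvent gives, for every real $E$,

$$\eta|G(E+i\eta)|\le p_n(t_c)+e^{-N^2}.\tag{12}$$

Fix $A$, an interior position $s$, and $E_*\in\Sigma$ with $\gamma(E_*)=\gamma_*$. Write $E_*=v_*+2\cos k_*$ with $v_*\in[-w,w]$. Let $\delta>0$ be small.

*Finding a well.* For a large fixed $L_0$, the following event is overwhelming: within $\delta N$ of position $sN$, the letter $A$ contains $L_0$ consecutive potentials within $\delta$ of $v_*$. Let $I_A$ be one copy of $A$ without its end sites. A normalized plane wave $\psi$ cut off to this run satisfies $\|(H_{I_A}-E_*)\psi\|\le2\delta$.

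At least $5/9$ of the spectral weight of $\psi$ lies within $3\delta$ of $E_*$. So $H_{I_A}$ has an eigenvalue $E_0$ in that range whose eigenvector has weight at least $1/(2NL_0)$ on some site of the run. By Lemma 3, $E_0$ is good for the class of that site. Also $\zeta(E_0)=0$, because $\zeta$ is the Schur complement of $E-H_{I_A}$ on that site.

*Sweeping through the levels.* Put $a=\gamma_*\min(s,\ell_A-s)/2$, and take $\delta,\epsilon$ small compared with $a$. Consider the window $|E-E_0|\le e^{-aN}$.

By (i) and (ii), each parameter in $\mathbf x(E)$ changes over this window by a relative amount $\lesssim e^{-aN}$. By (iii), each $q\in\mathcal L$ then changes by a factor $1+o(1)$. Lemma 2 shows that each $\Phi_j$ changes by at most a bounded factor.

Throughout the window, (i) gives $\|J\|\lesssim h_A^2+h_A'^2$, so $\|J\|=o(e^{-aN})$. Since $\zeta'\ge1$, the function $\zeta(E)$ crosses every level. Choose $j$ to maximize $\Phi_j(\mathbf x(E_0),\eta)$, and choose $E$ in the window with $\zeta(E)=\zeta_j(\mathbf x(E))$. Lemma 4 gives

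$$\eta|G(E+i\eta)|\approx\max_j\Phi_j(\mathbf x(E_0),\eta).$$

Now use (9), (12) and the continuity of $F$ and $\gamma$. For any $\delta'>0$, small enough $\delta$ and $\epsilon$ yield

$$p_n(t_c)\ge e^{-N[\gamma_*F_{A,s}(\theta)+\delta']}$$

with overwhelming probability. Optimizing over $A$ and $s$ proves the lower bound in (4). Since $p_n\le1$, it also proves $\kappa\ge0$.

### A.5 Monotonicity and infinite time

Let $\theta'<\theta$, and in the skeleton put $\eta'=\lambda^{\theta'}\gg\eta=\lambda^\theta$. Cauchy's formula outside $\Gamma$, together with Lemma 1, gives

$$\max_j\Phi_j(\eta')\le\eta'|R(\infty)|+C\max_j\Phi_j(\eta).$$

If a well lies to the left of $n$, then $R(\infty)=0$. Otherwise $\operatorname{val}R(\infty)=y$. Hence $F(\theta')\ge\min\{F(\theta),y+\theta'\}$.

For the first long letter of the pattern the second term is absent. Its $F$ is therefore nonincreasing, with $F(0^+)=y$ by (3). It follows that $\kappa\le y$, and then that $\kappa$ is nonincreasing.

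As $\kappa$ is nonnegative and nonincreasing, the maximum in (11) occurs at $\gamma(E)=\gamma_*$. This proves (4) for finite $\theta$.

For infinite time, use $\prod_{\mu\ne\nu}|E_\nu-E_\mu|^{-1}=|\phi_\nu(1)\phi_\nu(N)|\le1$. Every gap of $H$ is therefore at least $(2w+4)^{-N}$. If $\eta\le(2w+4)^{-N}/N$, the product formula for $G$ gives

$$|\phi_\nu(1)\phi_\nu(n)|\le2\eta|G(E_\nu+i\eta)| .$$

Summing over $\nu$ shows that (11) bounds $p_n(\infty)$ for every sufficiently large fixed $\theta$. Since $p_n(\infty)\ge p_n(t_c)$ for all $t_c$, the function $\kappa$ is eventually constant and (4) holds at $\theta=\infty$. ∎

## Appendix B. Level splittings: proofs of Theorems 2–4

The patterns here have no point letters. Let the wells lie at $x_1<\dots<x_k$. A *stretch* is the part of the skeleton between a well and the next well or chain end. The entry $J_{i,i+1}$ is the product of the hoppings across a stretch, divided by its determinant. So

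$$\operatorname{val}J_{i,i+1}=x_{i+1}-x_i .$$

The entry $J_{ii}$ is the sum of the self-energies of the two adjoining stretches. Each self-energy is a continued fraction.

Suppose two stretches, read outward from their wells, agree over a distance $r$ and then differ. Let $b,\tilde b$ be the tails of their continued fractions at that point. The self-energies differ by $b-\tilde b$ times the squared product of the common hoppings, divided by two determinants of valuation zero. The tails tend to $1/u$ for distinct variables $u$, or one of them is zero at a chain end. Therefore

$$\operatorname{val}(\text{difference of the self-energies})=2r .\tag{13}$$

**Proof of Theorem 2.** Take wells at $c\pm z$ in a domain of length $\ell$. Their inner self-energies coincide. For $D\ge2$, their outer stretches first differ at distance $\ell/2-z$. The gap $\sqrt{(J_{11}-J_{22})^2+4J_{12}^2}$ thus has valuation $\tau=\min(2z,\ell-2z)$. There are three cases.

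- If $y>c+z$, the gain is $f(\tau)$.
- If $|y-c|<z$, then $J_>$ is a single number $\xi$, and (13) gives $\operatorname{val}(\xi-J_{22})=2(c+z-y)$. Since $J_{22}$ lies between the levels, $\max_j|\zeta_j-\xi|$ is comparable to the larger of the gap and $|\xi-J_{22}|$. The best gain is $[f(\tau)-2(c+z-y)]_+$.
- If $y<c-z$, then $J_>$ is a rank-one perturbation of $J$. One of its eigenvalues lies in $[\zeta_1,\zeta_2]$, so the gain is at most zero.

In every case the gain is at most $\min\{\theta,2(y-c)_+,\ell/2\}$. For $y>c$, this value is approached as $z\uparrow\min(y-c,\ell/4)$. Together with $g\ge0$, this proves (5). For $D=1$ the outer stretches also coincide, so $\tau=2z$, and the same argument applies. ∎

**Proof of Theorem 3.** Wells in $X_d$ form a pair as above, with $z<\ell_d/2-\omega$. Maximizing $f(\tau)$ gives the second term of (6).

For wells in $U$, put $\alpha=2s$ and $\beta=2(\omega-s)$, and assume $\alpha\ne\beta$. Number the wells $0,\dots,D$. Let $\sigma_d$ be the self-energy of the stretch across domain $d$. By symmetry it is the same from both sides. Let $\sigma_0$ and $\sigma_{D+1}$ belong to the end stretches. Then $J_{dd}=\sigma_d+\sigma_{d+1}$.

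By (13), two $\sigma$'s with different even indices differ with valuation $\alpha$. Two with different odd indices differ with valuation $\beta$. The only exception is $\sigma_0=\sigma_{D+1}$ for odd $D$. The hopping across domain $d$ has valuation $\alpha+\ell_d-2\omega$ for even $d$, and $\beta+\ell_d-2\omega$ for odd $d$.

Let $r_-<r_+$ be $\alpha,\beta$ in increasing order. Call the parity belonging to $r_-$ dominant. Dropping the hoppings of the other parity changes the levels by $o(\lambda^{r_+})$. It leaves blocks of size at most two.

Group the wells by their dominant self-energy. Each group has at most two members: two neighbours, or the two end wells. Levels in different groups differ with valuation $r_-$. Within a group, the diagonal entries differ with valuation $r_+$, because $D\ge2$. So the gap within a group has valuation at most $r_+$.

Every gain therefore lies between $Df(r_-)$ and $f(r_+)+(D-1)f(r_-)$. Since $f$ is concave and nondecreasing, and $r_-+r_+=2\omega$, the upper bound is at most $Df(\omega)$. The lower bound tends to $Df(\omega)$ as $s\to\omega/2$. ∎

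**Proof of Theorem 4.** For $A\bar AA$, put $\alpha=2s$ and $\beta=2/3-2s$. If $\alpha<\beta$, the leading part of $J$ has the three distinct eigenvalues $h_A^2/u_A$ and $h_A^2/(u_A\pm1)$. The case $\beta<\alpha$ is the mirror image. The gain is thus $2f(\min(\alpha,\beta))$, whose supremum is $2f(1/3)$.

For $A\bar AB\bar BA\bar A$, take wells in $A$ and put $\alpha=2s$, $\beta=1/3-2s$. Up to a common shift, the two parity sectors of $J$ are

$$\begin{pmatrix}\Delta&J_{12}\\J_{12}&\pm J_{23}\end{pmatrix},\qquad \operatorname{val}\Delta=\alpha,\quad\operatorname{val}J_{12}=\beta,\quad\operatorname{val}J_{23}=\tfrac13+\alpha .$$

The levels form two doublets, separated with valuation $r=\min(\alpha,\beta)<1/6$. Each doublet splitting is comparable to $|J_{23}|$ times the weight of its eigenvector on the second component.

For $\alpha<\beta$, the splittings have valuations $\tfrac13+r$ and $\tfrac13+\alpha+2(\beta-\alpha)=1-3r$. The second is the larger. For $\beta<\alpha$, both have valuation $\tfrac23-r<1-3r$. The best gain is therefore

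$$\max_{0\le r\le1/6}\big[2f(r)+f(1-3r)\big].$$

For $\theta\le1$ the maximum occurs at $r=\min\{\theta,\tfrac16,\tfrac{1-\theta}3\}$, and for $\theta\ge1$ at $r=0$. This gives the stated formula. Wells in $B$ gain at most $f(1/3)$, which is no larger. ∎

## Appendix C. The speed limit: proofs of Theorems 5 and 6

### C.1 Why is an open end generic?

Consider a skeleton without point letters, with interior $s$ and generic constants. Subtract $\mu$ from its first and last diagonal entries, and call the new levels $\zeta_j(\mu)$.

**Lemma 5.** *There is $\mu_0>0$ such that, uniformly for small $\lambda$, every level spacing varies by at most a bounded factor over $0\le\mu\le\mu_0$.*

*Proof.* Define

$$T(u)=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad \Lambda(h)=\begin{pmatrix}1/h&0\\0&h\end{pmatrix},\qquad W=\frac1{\sqrt{1-\mu^2}}\begin{pmatrix}1&\mu\\\mu&1\end{pmatrix}.$$

Let $\mathcal T$ be the ordered product of the factors $T$ and $\Lambda$ along the skeleton. Its $(1,1)$ entry is $\det S$ divided by the product of the hoppings. The determinant after the boundary change is proportional to $(W^{-1}\mathcal TW)_{11}$.

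Mirroring a letter sends its matrix $X$ to $\bar X=\sigma_zX^{\mathsf T}\sigma_z$, where $\sigma_z=\operatorname{diag}(1,-1)$. Since $\bar W=W^{-1}$, conjugation by $W$ commutes with mirroring. Direct multiplication gives

$$T(u')\Lambda(h)T(u)\,W=T\Big(u'+\frac{\mu h^2}{1-\mu u}\Big)\,\Lambda\Big(\frac{h\sqrt{1-\mu^2}}{1-\mu u}\Big)\,T\Big(\frac{u-\mu}{1-\mu u}\Big).$$

The mirrored identity handles $W^{-1}$ on the left. Conjugation thus turns every long letter into a letter of the same form. Its parameters change by relative amounts $O(\mu)$, and $\zeta$ is shifted by a constant.

The boundary change therefore has the same effect on spacings as a relative change $O(\mu)$ in $\mathbf x$. The elementary symmetric functions of the squared spacings are rational in $\mathbf x$. For generic constants, their numerators and denominators are comparable to their largest monomials. For small $\mu_0$ these functions vary by at most a factor 2, and Lemma 2 applies. ∎

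### C.2 Proof of the bound (7)

Fix a level $j$, and let $r_1\ge\dots\ge r_{k-1}\ge0$ be the valuations of its distances to the other levels. Put $F_j=1-\sum_if(r_i)$. Clearly $F_j\ge1-(m-1)\theta$. If $k\le2$, then $F_j\ge1-\theta$, which suffices.

For $k\ge3$ we claim that

$$1-\sum_ir_i\ge r_2 .\tag{14}$$

The boundary change affects only $J_{11}$ and $J_{kk}$. Their $\mu$-derivatives are positive and comparable to $\lambda^{2x_1}$ and $\lambda^{2(1-x_k)}$. Let $\phi$ be the normalized eigenvector of level $j$. For a Jacobi matrix,

$$|\phi_1\phi_k|=\frac{\prod_i|J_{i,i+1}|}{\prod_{i\ne j}|\zeta_j-\zeta_i|}.\tag{15}$$

The Hellmann–Feynman formula, the arithmetic–geometric mean inequality and Lemma 5 give

$$\frac{d\zeta_j}{d\mu}\ge c\,\lambda^{x_1+1-x_k}|\phi_1\phi_k|\ge\frac{c'\lambda}{\prod_{i\ne j}|\zeta_j(0)-\zeta_i(0)|}.\tag{16}$$

On the other hand, level $j$ and the two levels nearest to it form a consecutive triple $\zeta_i,\zeta_{i+1},\zeta_{i+2}$. Its width $\delta$ at $\mu=0$ has valuation $r_2$. The perturbation has rank two, so $\zeta_i(\mu_0)\le\zeta_{i+2}(0)$. By Lemma 5, the triple keeps a width $O(\delta)$. Hence $\zeta_j(\mu_0)-\zeta_j(0)=O(\delta)$. Comparison with (16) proves (14).

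Now (14) gives $F_j\ge r_2$, while directly $F_j\ge1-\theta-(m-2)r_2$. Adding $m-2$ times the first inequality to the second yields $(m-1)F_j\ge1-\theta$. ∎

### C.3 Repeatedly reflected chains

Let $m$ be even, and put $\alpha=2s$, $\beta=2/m-2s$. For the chains of Theorems 5 and 6,

$$J=h_A^2M+h_A'^2M' ,$$

where $M$ and $M'$ do not depend on $\lambda$. The matrix $M$ has the entry $1/u_A$ at wells 1 and $m$, and $2\times2$ blocks on the pairs $(2,3),\dots,(m-2,m-1)$. The matrix $M'$ has blocks on $(1,2),\dots,(m-1,m)$.

Each block has eigenvectors $(1,\pm1)$. With $u=u_A$ in $M$ and $u=u_A'$ in $M'$, its eigenvalues are

$$\frac1{u-1},\ \frac1{u+1}\quad\text{(bond-centred)},\qquad\quad\frac1{u-2/u_\bullet},\ \frac1u\quad\text{(site-centred)}.$$

**Equality in Theorem 5.** Take $\alpha<\beta$, that is, $\alpha<1/m$. The eigenvalue $1/u_A$ of $M$ belongs only to the two end wells. By global parity, the corresponding eigenvectors of $J$ tend to $(e_1\pm e_m)/\sqrt2$.

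For either of these levels, (15) gives $\sum_ir_i=x_m-x_1=1-\alpha$. The $m-2$ interior levels contribute valuation $\alpha$ each. The gain is therefore

$$(m-2)f(\alpha)+f\big(1-(m-1)\alpha\big).$$

Letting $\alpha\to\min\{\theta,(1-\theta)_+/(m-1)\}$ attains (7). ∎

**Proof of Theorem 6.** The odd eigenvalue of each block of $M$ now equals the end value $1/u_A$. For $\alpha<\beta$, the levels form two clusters, of sizes $m/2+1$ and $m/2-1$. For $\beta<\alpha$, they form two clusters of size $m/2$.

Compress the smaller term of $J$ to either cluster. The result is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple. By first-order degenerate perturbation theory, spacings within a cluster have valuation $r_+=\max(\alpha,\beta)$. Spacings between clusters have valuation $r_-=\min(\alpha,\beta)$.

The largest gain comes from the cluster of size $m/2+1$, and equals

$$\tfrac m2f(r_+)+\big(\tfrac m2-1\big)f(r_-),\qquad r_++r_-=\tfrac2m .$$

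Its supremum is $(m-1)\theta$ for $\theta\le1/m$. For $1/m\le\theta\le2/m$ it is $1-2/m+\theta$, attained at $r_+=\theta$. For $\theta\ge2/m$ it is 1. This proves (8). ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] F. M. Izrailev, A. A. Krokhin and N. M. Makarov, Phys. Rep. **512**, 125 (2012).

[3] E. Diez, F. Izrailev, A. A. Krokhin and A. Rodriguez, Phys. Rev. B **78**, 035118 (2008).

[4] T. Zech, R. Mulet, T. Wellens and A. Buchleitner, New J. Phys. **16**, 055002 (2014); M. Walschaers et al., Phys. Rev. Lett. **111**, 180601 (2013).

[5] L. Borcea and J. Garnier, *Enhanced wave transmission in random media with mirror symmetry* (2024).

[6] C. V. Morfonios, M. Röntgen, F. K. Diakonos and P. Schmelcher, Ann. Phys. **418**, 168163 (2020); arXiv:1807.02793.

[7] P. Schmelcher, *Evolution of discrete symmetries*, arXiv:2303.14150.

[8] P. Schmelcher, *Degenerate subspace localization and local symmetries*, arXiv:2401.09807.

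[9] V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang and Z. Zhang, arXiv:1706.06135.

[10] R. Mavi and J. Schenker, *Resonant tunneling in a system with correlated pure point spectrum*, arXiv:1705.03039.

[11] S. Jitomirskaya and W. Liu, arXiv:1802.00781; S. Jitomirskaya, H. Krüger and W. Liu, arXiv:1812.02860.

[12] G. Jona-Lasinio, F. Martinelli and E. Scoppola, Commun. Math. Phys. **80**, 223 (1981); B. Simon, J. Funct. Anal. **63**, 123 (1985).

[13] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966); J. Zak, Phys. Rev. B **32**, 2218 (1985).

[14] D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007).

[15] J. Tsay, Taiwanese J. Math. **3**, 291 (1999); stated in the form used here in S. Jitomirskaya and X. Zhu, arXiv:1803.10697, Secs. 2 and 5.

[16] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[17] F. Wegner, Z. Phys. B **44**, 9 (1981); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
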